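\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newcommand{\spec}{{\rm Spec}}
\newcommand{\Zar}{{\rm Zar}}
\newcommand{\Kr}{{\rm Kr}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\SStar}{\mathtt{SStar}}
\newcommand{\SStarstab}{\overline{\mathtt{SStar}}}
\newcommand{\SStarsp}{\mathtt{SStar}_{\mathtt{sp}}}
\newcommand{\SStareab}{\mathtt{SStar}_{\mathtt{eab}}}
\newcommand{\SStarval}{\mathtt{SStar}_{\mathtt{val}}}
\newcommand{\locsist}{\mathtt{LS}}
\newcommand{\eab}{\textup{\texttt{eab}}}
\newcommand{\V}{\mathtt{V}}
\newcommand{\FF}{\boldsymbol{\overline{F}}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\nleT}{\not\leq_{\mathrm{T}}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
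\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}
\newtheorem{oss}[teor]{Remark}

\begin{document}

\title{Spectral spaces of stable and eab semistar operations of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spectral spaces, semistar operations, localizing systems, T-nilpotent ideals, primary decomposition, Riemann-Zariski space}
\subjclass[2020]{13A15, 13A18, 13D30, 13F05, 13G05}

\begin{abstract}
Finocchiaro, Fontana and Spirito proved that the stable semistar operations of finite type and the \eab{} semistar operations of finite type on an integral domain form spectral spaces. We determine, for an arbitrary domain, exactly when the finite type hypothesis can be removed. The space of all stable operations is spectral if and only if every ideal has a finite primary decomposition up to T-nilpotence; equivalently, every ideal has finitely many minimal primes and descending chains of ideals with the same radical stabilize up to T-nilpotence. In this case we classify the stable operations. For a polynomial ring, the space is spectral only when all stable operations are of finite type. We also characterize, in terms of the integral closure, the domains whose space of valuative operations, or of \eab{} operations, is spectral.
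\end{abstract}

\maketitle

\section{Introduction}

The closure operations on fractional ideals that W. Krull considered in 1936 \cite{Kr} were extended by Okabe and Matsuda \cite{OM}, under the name of semistar operations, to all nonzero submodules of the quotient field of an integral domain $D$. Two classes of them have a special role. The stable operations correspond to the localizing systems of $D$ \cite{FH}, while the \eab{} operations are tied to valuation overrings and Kronecker function rings.

Finocchiaro and Spirito \cite{FiSp} gave the set $\SStar(D)$ of semistar operations a Zariski topology, and showed that the operations of finite type form a spectral space in the sense of Hochster \cite{Ho}. Finocchiaro, Fontana and Spirito then proved the same for the stable operations of finite type and for the \eab{} operations of finite type \cite[Theorems 4.6 and 5.11]{FFS}. The study of spectrality without finite type assumptions was begun by Spirito \cite{Sp-nonft}, who considered $\SStar(D)$ and its subspaces of spectral and of stable operations. For the spectral operations, and for the stable operations of a Pr\"ufer domain, the governing condition is that $D$ be \emph{min-Noetherian}, i.e., that every ideal have finitely many minimal primes. In these cases the operations can be described by sets of prime ideals (see also \cite{Sp-stable,Sp-rad}). No such description is available for the stable operations of a general domain.

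In this paper we give necessary and sufficient conditions, valid for every domain, under which the spectrality theorems of \cite{FFS} hold without the finite type hypothesis. For the space $\SStarstab(D)$ of stable operations, the answer involves Bass's notion of T-nilpotence \cite{Ba}. An ideal $I$ is \emph{T-nilpotent modulo} an ideal $J$ if, for every sequence $a_1,a_2,\ldots$ in $I$, some product $a_1\cdots a_n$ lies in $J$. We call a proper ideal $Q$ \emph{T-primary} if $(Q:_Da)$ is T-nilpotent modulo $Q$ for every $a\in D\setminus Q$. Our main result (Theorem \ref{main}) is that \emph{$\SStarstab(D)$ is spectral if and only if every proper ideal $J$ is contained in finitely many T-primary ideals whose intersection is T-nilpotent modulo $J$}. We show that this is equivalent to the min-Noetherian property together with a descending chain condition on ideals having the same radical, and that the stable operations are then classified by sets of T-primary ideals.

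The chain condition is automatic for min-Noetherian Pr\"ufer domains, but it can fail for a one-dimensional local domain. For polynomial rings the hypothesis of \cite[Theorem 4.6]{FFS} can be removed only when it is vacuous: $\SStarstab(D[X])$ is spectral if and only if every stable operation on $D[X]$ is of finite type (Theorem \ref{poly}).

In finite type, the \eab{} operations coincide with the valuative ones. In general the two classes differ, and we treat both. The valuative operations form a spectral space if and only if the Kronecker function ring of $D$ is min-Noetherian, a condition that we translate into a description of the integral closure $\overline{D}$ (Theorem \ref{val}). The \eab{} operations form a spectral space if and only if $\overline{D}$ is a semilocal Pr\"ufer domain in which, for any two distinct maximal ideals, there is a smallest prime contained in the first and not in the second (Theorem \ref{eab}).

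\section{Preliminaries}

Rings are commutative with identity. The letter $D$ denotes an integral domain that is not a field, $K$ is its quotient field and $\overline{D}$ is its integral closure. We write $\FF(D)$ for the set of nonzero $D$-submodules of $K$, and $\f(D)$ for the set of the finitely generated ones.

A \emph{semistar operation} is an extensive, order-preserving and idempotent map $E\mapsto E^\star$ of $\FF(D)$ into itself such that $(xE)^\star=xE^\star$ for all nonzero $x\in K$. A module $E$ is \emph{$\star$-closed} if $E^\star=E$. We write $\star\preceq\star'$ if $E^\star\subseteq E^{\star'}$ for all $E$. The infimum of a nonempty set $\mathscr S$ of operations is $\wedge_{\mathscr S}:E\mapsto\bigcap_{\star\in\mathscr S}E^\star$. An operation $\star$ is:
\begin{itemize}
\item \emph{of finite type} if $E^\star=\bigcup\{F^\star\mid F\in\f(D),\ F\subseteq E\}$ for all $E$;
\item \emph{stable} if $(E\cap E')^\star=E^\star\cap E'^\star$ for all $E,E'$;
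\item \eab{} if $(FG)^\star\subseteq(FH)^\star$ implies $G^\star\subseteq H^\star$, for $F,G,H\in\f(D)$;
\item \emph{valuative} if it has the form $\wedge_Y:E\mapsto\bigcap_{V\in Y}EV$ for a nonempty set $Y$ of valuation overrings, and \emph{spectral} if it has this form for a set of localizations at prime ideals.
\end{itemize}
Valuative operations are \eab. The sets of stable, \eab, valuative and spectral operations are denoted by $\SStarstab(D)$, $\SStareab(D)$, $\SStarval(D)$ and $\SStarsp(D)$. Each is closed under infima of nonempty families, as is immediate from the definitions.

The \emph{Zariski topology} of $\SStar(D)$ is generated by the sets $\V_E:=\{\star\mid 1\in E^\star\}$, for $E\in\FF(D)$. Open sets are upward closed for $\preceq$. Since $x\in E^\star$ if and only if $\star\in\V_{x^{-1}E}$ (for $x\ne0$), the topology is $T_0$. By \cite{Ho}, a space is \emph{spectral}, i.e., homeomorphic to the spectrum of a ring, if and only if it is quasi-compact and $T_0$, it has a basis of quasi-compact open sets closed under finite intersections, and every irreducible closed set has a generic point.

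If $\mathscr D$ is a nonempty set of operations directed upward by $\preceq$, we call the map $E\mapsto\bigcup_{\star\in\mathscr D}E^\star$ the \emph{union} of $\mathscr D$. It has all the properties of a semistar operation except, possibly, idempotence. The next criterion is of a familiar kind (compare \cite{Sp-nonft,FiSp-sup}); we include a proof for completeness.

\begin{prop}\label{criterion}
Let $\mathcal X$ be a nonempty subset of $\SStar(D)$, closed under infima of nonempty families. Then $\mathcal X$ is spectral if and only if the union of every directed subset of $\mathcal X$ belongs to $\mathcal X$.
\end{prop}
\begin{proof}
A nonempty basic open set $U=\V_{E_1}\cap\cdots\cap\V_{E_n}\cap\mathcal X$ has the minimum $\wedge_U$, and so it is quasi-compact. This applies to $\mathcal X=\V_D\cap\mathcal X$. Hence only the existence of generic points is in question.

Suppose that $\mathcal X$ is spectral. A directed subset $\mathscr D$ is irreducible, because open sets are upward closed. The generic point of its closure lies in $\V_E$ if and only if some member of $\mathscr D$ does, and therefore it is the union of $\mathscr D$.

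Conversely, let $C$ be closed and irreducible. The basic open sets $U$ that meet $C$ are closed under finite intersections, so their minima $\wedge_U$ form a directed subset of $C$. Its union $\sigma\in\mathcal X$ belongs to each such $U$, and every basic neighborhood of $\sigma$ contains some $\wedge_U$. Thus $\sigma$ is a generic point of $C$.
\end{proof}

A \emph{localizing system} of a ring $R$ is a nonempty set $\cF$ of ideals such that:
\begin{enumerate}[(LS1)]
\item if $I\in\cF$ and $I\subseteq J$, then $J\in\cF$;
\item if $I\in\cF$ and $(J:_Ra)\in\cF$ for all $a\in I$, then $J\in\cF$.
\end{enumerate}
Such a set is closed under finite intersections. It is \emph{of finite type} if each of its members contains a finitely generated member. The only localizing system containing $(0)$ is the set of all ideals; we denote by $\locsist(D)$ the set of the other localizing systems of $D$. By \cite[Theorem 2.10, Corollary 2.11 and Proposition 3.2]{FH}, the formulas
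\[
E^{\star_\cF}:=\bigcup_{I\in\cF}(E:_KI),\qquad \cF^\star:=\{I\mid I\text{ nonzero ideal of }D,\ 1\in I^\star\}
\]
define inverse order isomorphisms between $\locsist(D)$ and $\SStarstab(D)$, under which systems of finite type correspond to operations of finite type. They are homeomorphisms when $\locsist(D)$ has the topology generated by the sets $\{\cF\mid I\in\cF\}$ \cite[Proposition 3.5]{FFS}.

\begin{cor}\label{criterion-stable}
The space $\SStarstab(D)$ is spectral if and only if every directed union of localizing systems of $D$ is a localizing system.
\end{cor}
\begin{proof}
We may disregard the system of all ideals. Let $\cF$ be the union of a directed family $(\cF_\alpha)$ in $\locsist(D)$. The union of the operations $\star_{\cF_\alpha}$ is $E\mapsto\bigcup_{I\in\cF}(E:_KI)$, and the image of a nonzero ideal $I$ under this map contains $1$ exactly when $I\in\cF$. So the map is a stable semistar operation if and only if $\cF$ is a localizing system. Now apply Proposition \ref{criterion}.
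\end{proof}

\begin{oss}\label{infmin}
Let $Q_1,Q_2,\ldots$ be prime ideals of a ring. Suppose that, for each $n$, some element $x_n\notin Q_n$ lies in $Q_m$ for all $m\neq n$. Then $x_nQ_n\subseteq\bigcap_mQ_m$, so each $Q_n$ is a minimal prime of $\bigcap_mQ_m$. In particular, the ring is not min-Noetherian.
\end{oss}

\section{Localizing systems and T-nilpotent ideals}

In this section $R$ is an arbitrary ring. Here and in the next section, colon ideals are taken inside the ring. We write $I\leT J$ if $I$ is T-nilpotent modulo $J$, and we set
\[
\cF(I):=\{J\mid I\leT J\}.
\]
If $I^n\subseteq J$ for some $n$ then $I\leT J$, and if $I\leT J$ then $I\subseteq\sqrt J$. The connection between T-nilpotence and torsion theories is classical (see, e.g., \cite{Ga}); the following lemma contains what we need of it.

\begin{lemma}\label{basic}
Let $I$ and $J$ be ideals of $R$.
\begin{enumerate}[\rm(1)]
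\item $\cF(I)$ is the smallest localizing system containing $I$. In particular, $\leT$ is transitive.
\item If $I\leT J\neq R$, then there is $a\notin J$ with $aI\subseteq J$.
\item If $I\nleT J$, then $J^I:=\{x\in R\mid I\leT(J:x)\}$ is a proper ideal containing $J$, and $I\nleT(J^I:a)$ for every $a\notin J^I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $\cF(I)$ contains $I$ and satisfies (LS1). Suppose that $I\leT H$ and that $I\leT(L:h)$ for all $h\in H$. Given a sequence $(a_n)$ in $I$, some $h=a_1\cdots a_n$ lies in $H$, and then some $a_{n+1}\cdots a_m$ lies in $(L:h)$. Thus $I\leT L$, which proves (LS2).

Let $\mathcal G$ be a localizing system with $I\in\mathcal G$ and $L\notin\mathcal G$. Repeated use of (LS2) gives a sequence $(a_n)$ in $I$ with $(L:a_1\cdots a_n)\notin\mathcal G$ for all $n$. Since $R\in\mathcal G$, no product $a_1\cdots a_n$ lies in $L$, and so $L\notin\cF(I)$.

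(2) Otherwise, starting from $1\notin J$, we could choose successively $a_n\in I$ with $a_1\cdots a_n\notin J$.

(3) Since $\cF(I)$ is closed under finite intersections, $J^I$ is an ideal. It contains $J$ and it does not contain $1$. Suppose that $(J^I:a)\in\cF(I)$. For each $h\in(J^I:a)$ we have $((J:a):h)=(J:ah)\in\cF(I)$. By (LS2), $(J:a)\in\cF(I)$, i.e., $a\in J^I$.
\end{proof}

Recall that a proper ideal $Q$ is T-primary if $(Q:a)\leT Q$ for every $a\notin Q$. Prime ideals are T-primary, and T-primary ideals are primary. By Lemma \ref{basic}(1), $Q$ is T-primary exactly when $R/Q$ is either torsion or torsion-free for each hereditary torsion theory, i.e., when $R/Q$ is a decisive module in the terminology of Golan \cite{Go}.

We say that $R$ satisfies the \emph{T-chain condition} if, for every chain $J_1\supseteq J_2\supseteq\cdots$ of ideals \emph{having the same radical}, we have $J_n\leT J_{n+1}$ for all large $n$. In that case every nonempty set $\mathcal S$ of ideals with the same radical has a \emph{T-minimal} member, by which we mean an ideal $L\in\mathcal S$ such that $L\leT L'$ whenever $L'\in\mathcal S$ and $L'\subseteq L$.

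\begin{lemma}\label{necessary}
Suppose that, for all ideals $I,J$ of $R$, there is a finitely generated ideal $H\subseteq I$ with $I\cap(J:H)\leT J$. Then $R$ is min-Noetherian and satisfies the T-chain condition.
\end{lemma}
\begin{proof}
Suppose that a radical ideal $J$ has an infinite set $\mathcal M_1$ of minimal primes. Given an infinite subset $\mathcal M_n\subseteq\mathcal M_1$, choose distinct $P,P'\in\mathcal M_n$ and $x\in P\setminus P'$. Since $JR_P=PR_P$, there is $y\notin P$ with $xy\in J$. One of $x$ and $y$, call it $x_n$, lies in infinitely many members of $\mathcal M_n$. Let $\mathcal M_{n+1}$ be the set of these members, and let $P_n\in\{P,P'\}$ be such that $x_n\notin P_n$.

Put $I:=(x_1,x_2,\ldots)$. A finitely generated ideal $H\subseteq I$ is contained in $(x_1,\ldots,x_{n-1})\subseteq P_n$ for some $n$, so there is $s\in(J:H)\setminus P_n$. Then $sx_n$ belongs to $I\cap(J:H)$ but not to $J=\sqrt J$. This contradicts the hypothesis.

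Suppose now that the T-chain condition fails. Passing to a subsequence, we obtain ideals $J_1\supseteq J_2\supseteq\cdots$ with the same radical $N$ such that $J_n\nleT J_{n+1}$ for every $n$. Choose countably generated ideals $L_n\subseteq J_n$ with $L_n\nleT J_{n+1}$. The ideal $I:=\sum_nL_n\subseteq N$ is the union of a chain $H_1\subseteq H_2\subseteq\cdots$ of finitely generated ideals. Set
\[
J:=\bigcap_{m\geq1}(J_m+H_m).
\]
Let $H\subseteq I$ be as in the hypothesis, and take $n$ with $H\subseteq H_n$. The product $L_nH$ is contained in $J_m$ for $m\leq n$, and in $H_m$ for $m\geq n$. Hence
\[
L_n\subseteq I\cap(J:H)\leT J\subseteq J_{n+1}+H_{n+1}.
\]
Since $H_{n+1}$ is finitely generated and contained in $N=\sqrt{J_{n+1}}$, a power of $J_{n+1}+H_{n+1}$ lies in $J_{n+1}$. By transitivity $L_n\leT J_{n+1}$, a contradiction.
\end{proof}

The next lemma produces T-primary ideals in the absence of any ascending chain condition.

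\begin{lemma}\label{existence}
Let $J\subseteq I$ be ideals with $I\nleT J$. Suppose that every ideal $I'$ with $J\subseteq I'\subseteq I$ satisfies $I'\leT J$ or $I\leT I'$. Then there is a T-primary ideal $Q\supseteq J$ such that $I\nleT Q$.
\end{lemma}
\begin{proof}
Choose a sequence $(g_n)$ in $I$ with $g_1\cdots g_n\notin J$ for all $n$, and consider the ideal
\[
Z:=\bigcup_{n\geq1}(J:g_2g_4\cdots g_{2n})\supseteq J.
\]
No product $g_1g_3\cdots g_{2m-1}$ lies in $Z$, so $I\nleT Z$.

{\bf Claim.} \emph{If $L\supseteq J$ is an ideal and $I\nleT L$, then $L\leT Z$.}

Indeed, $I\nleT I\cap L$, so $I\cap L\leT J$ by hypothesis. If $(a_n)$ is a sequence in $L$, the elements $a_ng_{2n}$ lie in $I\cap L$. Therefore $a_1\cdots a_n\,g_2g_4\cdots g_{2n}\in J$ for some $n$, and then $a_1\cdots a_n\in Z$. This proves the claim.

Let $Q:=Z^I$, a proper ideal containing $Z$. For $a\notin Q$ we have $I\nleT(Q:a)$, by Lemma \ref{basic}(3). The claim gives $(Q:a)\leT Z\subseteq Q$, so $Q$ is T-primary. Taking $a=1$, we get $I\nleT Q$.
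\end{proof}

\begin{teor}\label{ring}
For a ring $R$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every directed union of localizing systems of $R$ is a localizing system.
\item For all ideals $I,J$, there is a finitely generated ideal $H\subseteq I$ such that $I\cap(J:H)\leT J$.
\item $R$ is min-Noetherian and satisfies the T-chain condition.
\item For every proper ideal $J$, there are T-primary ideals $Q_1,\ldots,Q_r$ such that
\[
J\subseteq Q_1\cap\cdots\cap Q_r\leT J.
\]
\end{enumerate}
\end{teor}
\begin{proof}
(i) $\Rightarrow$ (ii). As $H$ ranges over the finitely generated subideals of $I$, the systems $\cF(I\cap(J:H))$ form a directed family. Their union contains $I$, and it contains $(J:a)$ for each $a\in I$. By (LS2) it contains $J$, which is (ii).

(ii) $\Rightarrow$ (iii) is Lemma \ref{necessary}.

(iii) $\Rightarrow$ (iv). Let $\mathcal S$ be the set of the ideals with radical $\sqrt J$ that are finite intersections of T-primary ideals containing $J$. Since $J$ has finitely many minimal primes, $\sqrt J\in\mathcal S$. Let $L$ be a T-minimal member of $\mathcal S$. We show that $L\leT J$.

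If not, choose a T-minimal member $I$ of the set of ideals $I'$ with $J\subseteq I'\subseteq L$ and $I'\nleT J$; all these ideals have radical $\sqrt J$. Lemma \ref{existence} applies and gives a T-primary ideal $Q\supseteq J$ with $I\nleT Q$. However, $L\cap Q\in\mathcal S$, and so $I\subseteq L\leT L\cap Q\subseteq Q$, a contradiction.

(iv) $\Rightarrow$ (i). Let $\cF=\bigcup_\alpha\cF_\alpha$ be a directed union of localizing systems. It satisfies (LS1). Suppose that $I\in\cF$ and that $(J:a)\in\cF$ for all $a\in I$. We may assume that $J$ is proper; take $Q_1,\ldots,Q_r$ as in (iv). If $I\subseteq Q_k$, then $Q_k\in\cF$. Otherwise, for $a\in I\setminus Q_k$ we have $(J:a)\subseteq(Q_k:a)\leT Q_k$, and again $Q_k\in\cF$, by Lemma \ref{basic}(1). A single $\cF_\alpha$ then contains all the $Q_k$. It contains their intersection, and hence it contains $J$.
\end{proof}

\section{The space of stable semistar operations}

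Combining Corollary \ref{criterion-stable} with Theorem \ref{ring}, we obtain our main result.

\begin{teor}\label{main}
Let $D$ be an integral domain. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\SStarstab(D)$ (equivalently, $\locsist(D)$) is a spectral space.
\item For all ideals $I,J$ of $D$, there is a finitely generated ideal $H\subseteq I$ such that $I\cap(J:H)$ is T-nilpotent modulo $J$.
\item $D$ is min-Noetherian and satisfies the T-chain condition.
\item Every proper ideal $J$ of $D$ is contained in finitely many T-primary ideals whose intersection is T-nilpotent modulo $J$.
\end{enumerate}
\end{teor}

If ``T-nilpotent'' is replaced by ``nil'', both in (iv) and in the definition of T-primary ideal, condition (iv) becomes the min-Noetherian property. The analogy extends to the classification of the operations. Let $\mathcal T(D)$ be the set of T-primary ideals of $D$, preordered by $\leT$. For $\emptyset\neq Y\subseteq\mathcal T(D)$, set
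\[
\cF_Y:=\{I\mid I\nleT Q\text{ for all }Q\in Y\}.
\]
When $Y$ consists of prime ideals, this is the localizing system of the spectral operation defined by $Y$.

\begin{cor}\label{classification}
If $\SStarstab(D)$ is spectral, then $Y\mapsto\star_{\cF_Y}$ is an order-reversing bijection from the set of nonempty downward closed subsets of $\mathcal T(D)$ onto $\SStarstab(D)$.
\end{cor}
\begin{proof}
Let $Q$ be T-primary. The set $\cF_{\{Q\}}$ contains $D$, omits $(0)$ and satisfies (LS1). For (LS2), suppose that $I\nleT Q$ and $J\leT Q$; we need $b\in I$ with $(J:b)\leT Q$. By Lemma \ref{basic}(2), $J\subseteq(Q:a)$ for some $a\notin Q$. Since $(Q:a)\leT Q$, there is $b\in I\setminus(Q:a)$, and then $(J:b)\subseteq(Q:ab)\leT Q$. Thus $\cF_{\{Q\}}$, and therefore every $\cF_Y$, belongs to $\locsist(D)$.

If $Y$ is downward closed, then $\mathcal T(D)\setminus\cF_Y=Y$, so the map is injective. Given $\cF\in\locsist(D)$, the set $Y:=\mathcal T(D)\setminus\cF$ contains $(0)$ and is downward closed by Lemma \ref{basic}(1). The systems $\cF$ and $\cF_Y$ contain the same T-primary ideals. But in the notation of Theorem \ref{ring}(iv), a localizing system contains $J$ if and only if it contains $Q_1,\ldots,Q_r$. Hence $\cF=\cF_Y$.
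\end{proof}

We next recover the Pr\"ufer case (cf. \cite{Sp-nonft,Sp-stable}), which is needed in Section \ref{sect:eab}.

\begin{cor}\label{prufer}
If $D$ is a Pr\"ufer domain, then $\SStarstab(D)$ is spectral if and only if $D$ is min-Noetherian.
\end{cor}
\begin{proof}
We must check the T-chain condition when $D$ is min-Noetherian. Let $N$ be a radical ideal with minimal primes $P_1,\ldots,P_r$. For $J$ with radical $N$, put $S(J):=\{i\mid JD_{P_i}=P_iD_{P_i}\}$. This set is eventually constant along a descending chain. So it suffices to show that, if $J$ and $J'$ have radical $N$ and $S(J)=S(J')$, then $J^n\subseteq J'$ for some $n$.

For $i\notin S(J)$ choose $a_i\in N\setminus JD_{P_i}$, and take $n\geq2$ such that all $a_i^n$ lie in $J'$. Let $M$ be a maximal ideal containing $N$, say $M\supseteq P_i$. If $i\notin S(J)$, then $JD_M\subseteq a_iD_M$, so $J^nD_M\subseteq J'D_M$. If $i\in S(J)$, then, since $P_iD_{P_i}=P_iD_M$, we have $J^2D_M\subseteq(P_iD_{P_i})^2=J'P_iD_M\subseteq J'D_M$. Hence $J^n\subseteq J'$.
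\end{proof}

\begin{cor}\label{dimone}
If $D$ is local of dimension one, then $\SStarstab(D)$ is spectral if and only if it satisfies the ascending chain condition with respect to $\preceq$.
\end{cor}
\begin{proof}
Under the ascending chain condition every directed set has a maximum, and Proposition \ref{criterion} applies. Conversely, let $\cF_1\subsetneq\cF_2\subsetneq\cdots$ be a chain in $\locsist(D)$, and choose $I_n\in\cF_{n+1}\setminus\cF_n$. The ideals $J_n:=I_1\cap\cdots\cap I_n\in\cF_{n+1}\setminus\cF_n$ are nonzero and proper, so they have the same radical. By Lemma \ref{basic}(1), $J_n\nleT J_{n+1}$ for all $n$.
\end{proof}

\begin{ex}
The space $\SStarstab(D)$ need not be spectral even when $\spec(D)$ has two points. Let $B$ be the integral closure of $\mathbb Z_{(p)}$ in $\overline{\mathbb Q}$, let $\mathfrak J$ be its Jacobson radical, and let $D:=\mathbb Z_{(p)}+\mathfrak J$. Since $\mathbb Z_{(p)}\subseteq D\subseteq B$ are integral extensions and $D/\mathfrak J=\mathbb F_p$, the domain $D$ is local of dimension one. Choose distinct maximal ideals $M_1,M_2,\ldots$ of $B$, with valuations $v_1,v_2,\ldots$ normalized by $v_i(p)=1$. The sets
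\[
J_n:=\{x\in\mathfrak J\mid v_i(x)\geq1\text{ for }i\leq n\}
\]
form a descending chain of nonzero proper ideals of $D$. A suitable power $y$ of an element of $(M_1\cap\cdots\cap M_n)\setminus M_{n+1}$ has $v_i(y)\geq1$ for $i\leq n$ and $v_{n+1}(y)=0$. The elements $a_k:=y\,p^{1/2^k}$, for $k\geq1$, lie in $J_n$, and $v_{n+1}(a_1\cdots a_k)<1$ for all $k$. Thus $J_n\nleT J_{n+1}$, and the T-chain condition fails.
\end{ex}

We now turn to polynomial rings.

\begin{teor}\label{poly}
Let $D$ be an integral domain. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\SStarstab(D[X])$ is a spectral space.
\item $\spec(D)$ is Noetherian, and $\sqrt J\leT J$ for every ideal $J$ of $D$.
\item Every stable semistar operation on $D$ is of finite type.
\item Every stable semistar operation on $D[X]$ is of finite type.
\end{enumerate}
\end{teor}
\begin{proof}
(ii) $\Leftrightarrow$ (iii). By Lemma \ref{basic}(1), condition (iii) says that every ideal $I$ contains a finitely generated ideal $H$ with $I\leT H$. This forces $\sqrt I=\sqrt H$, so $\spec(D)$ is Noetherian. For $I=\sqrt J$ it gives $\sqrt J\leT H\leT J$. Conversely, under (ii) we can choose a finitely generated $H\subseteq I$ with $\sqrt H=\sqrt I$, and then $I\subseteq\sqrt H\leT H$.

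(ii) $\Rightarrow$ (iv). It suffices to prove that $D[X]$ satisfies (ii). A polynomial ring over a ring with Noetherian spectrum has Noetherian spectrum \cite{OP}. Suppose that $J$ is an ideal of $D[X]$ with $N:=\sqrt J\nleT J$. By Lemma \ref{basic}(3), $M:=D[X]/J^N$ is a nonzero module, annihilated by $J$, in which no nonzero element is annihilated by $N$.

Choose $0\neq m\in M$ for which $P:=\sqrt{\Ann_D(m)}$ is maximal. By (ii) and Lemma \ref{basic}(2), the $D[X]$-submodule $M':=\{x\in M\mid Px=0\}$ is nonzero. By maximality, every nonzero element of $M'$ has annihilator exactly $P$ in $D$. Hence $P$ is prime and $M'$ is torsion-free over $D/P$. So $M'$ embeds in $M'\otimes_Dk(P)$, where $k(P)$ is the residue field at $P$. The latter is a module over the Noetherian ring $k(P)[X]$ and is annihilated by $J$, hence by a power of $N$. Then $N$ annihilates a nonzero element of $M'$, a contradiction.

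(iv) $\Rightarrow$ (i) holds because the stable operations of finite type form a spectral space \cite[Theorem 4.6]{FFS}.

(i) $\Rightarrow$ (ii). Put $f_1:=X$ and $f_{n+1}:=1+f_1\cdots f_n$. These polynomials are monic, nonconstant and pairwise comaximal. Let $J$ be an ideal of $D$ with radical $N$. The ideals
\[
J_n:=J[X]+f_1\cdots f_nN[X]
\]
form a descending chain with radical $N[X]$, so $J_n\leT J_{n+1}$ for some $n$, by Theorem \ref{main}. In $B:=D[X]/(f_{n+1})$ this relation becomes $NB\leT JB$. Since $B$ is a nonzero free $D$-algebra, $JB\cap D=J$, and hence $N\leT J$.

Finally, suppose that $N_1\subsetneq N_2\subsetneq\cdots$ are radical ideals of $D$. Choose $a_n\in N_{n+1}\setminus N_n$, a prime $P_n\supseteq N_n$ with $a_n\notin P_n$, and a prime $Q_n$ of $D[X]$ that contains $f_n$ and lies over $P_n$. The element $a_nf_1\cdots f_{n-1}$ lies in $Q_m$ exactly when $m\neq n$. By Remark \ref{infmin}, $D[X]$ is not min-Noetherian, against Theorem \ref{main}.
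\end{proof}

\begin{ex}
Let $V$ be a nondiscrete valuation domain of rank one. Its maximal ideal contains elements of arbitrarily small value, so it is not T-nilpotent modulo a nonzero proper principal ideal. Hence $\SStarstab(V[X])$ is not spectral, although $\SStarstab(V)$ is spectral and $V[X]$ is a two-dimensional GCD domain with Noetherian spectrum.
\end{ex}

\section{The space of valuative semistar operations}

Let $\Zar(D)=\Zar(\overline D)$ be the set of valuation overrings of $D$, with the topology generated by the sets $\Zar(D[x])$, for $x\in K$. It is homeomorphic to the spectrum of the Kronecker function ring $\Kr(D)$ \cite[Theorem 2]{DF}. The center map $\Zar(D)\to\spec(\overline D)$ is continuous, closed and surjective \cite{DFF}.

We write $\m_V$ for the maximal ideal of $V$, so that $V\subseteq W$ if and only if $\m_W\subseteq\m_V$. The closure of a point $W$ consists of the valuation overrings contained in $W$. Reduction modulo $\m_W$ identifies it with the space of valuation rings of $W/\m_W$ that contain the image of $D$. The irreducible components of a closed set are the closures of its maximal members.

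For $E\in\FF(D)$, consider the closed set
\[
C_E:=\{V\in\Zar(D)\mid E\subseteq\m_V\}.
\]
Then $1\in E^{\wedge_Y}$ if and only if $Y\cap C_E=\emptyset$.

\begin{lemma}\label{CE}
The space $\SStarval(D)$ is spectral if and only if every $C_E$ has finitely many maximal members.
\end{lemma}
\begin{proof}
Every valuative operation is $\wedge_Y$ for a nonempty set $Y$ closed under passing to overrings, and we consider only such sets. For $W\neq K$ we have $W\in Y$ if and only if $1\notin(\m_W)^{\wedge_Y}$. It follows that directed families of valuative operations correspond to downward directed families $(Y_\alpha)$, and that the union of the $\wedge_{Y_\alpha}$, if it is valuative, must be $\wedge_Y$ with $Y:=\bigcap_\alpha Y_\alpha$. The union equals $\wedge_Y$ if and only if every $C_E$ disjoint from $Y$ is disjoint from some $Y_\alpha$.

Now $Y_\alpha$ meets $C_E$ if and only if it contains a maximal member of $C_E$. So the last condition holds when there are finitely many of these. If some $C_E$ has infinitely many maximal members, then for each finite set $\alpha$ of them let $Y_\alpha$ consist of the valuation overrings contained in no member of $\alpha$. Every $Y_\alpha$ meets $C_E$, while their intersection does not. We conclude by Proposition \ref{criterion}.
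\end{proof}

A local domain is a \emph{pseudo-valuation domain} if its maximal ideal is also the maximal ideal of a valuation overring \cite{HH}. These rings also appear in Spirito's description of the domains for which $\Zar(D)$ is Noetherian \cite{Sp-noeth}; condition (ii) below is weaker than Noetherianity.

\begin{teor}\label{val}
Let $D$ be an integral domain and let $A:=\overline D$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\SStarval(D)$ is a spectral space.
\item Every closed subset of $\Zar(D)$ has finitely many irreducible components; that is, $\Kr(D)$ is min-Noetherian.
\item $A$ is min-Noetherian and, for every maximal ideal $M$ of $A$:
\begin{enumerate}[\rm(a)]
\item $A_M$ is a pseudo-valuation domain, say $MA_M=\m_{W_M}$ with $W_M$ a valuation overring of $A_M$;
\item each element of $L_M:=W_M/\m_{W_M}$ belongs to all but finitely many of the valuation rings of $L_M$ containing $A/M$.
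\end{enumerate}
\end{enumerate}
\end{teor}
\begin{proof}
(ii) $\Rightarrow$ (i) follows from Lemma \ref{CE}.

(i) $\Rightarrow$ (iii). Let $I$ be a nonzero ideal of $A$. Every prime containing $I$ is the center of a member of $C_I$, so it contains the center of a maximal member. By Lemma \ref{CE}, $A$ is min-Noetherian.

Let $M$ be a maximal ideal. The set $C_M$ consists of the valuation overrings dominating $A_M$. Their intersection is $A_M$, because $A_M$ is integrally closed. Let $W_1,\ldots,W_r$ be the maximal members of $C_M$. They are pairwise incomparable, so their centers on $\bigcap_jW_j$ are distinct maximal ideals \cite[Theorem 12.2]{Ma}. If $r\geq2$, there is therefore $y\in\m_{W_1}$ with $1-y\in\m_{W_j}$ for all $j\geq2$. Every $V\in C_M$ contains some $\m_{W_j}$, and hence contains $y$. Thus $y\in A_M$, and both $y$ and $1-y$ are nonunits of $A_M$, which is absurd. So $r=1$. The ideal $\m_{W_1}$ lies in every $V\in C_M$, hence in $A_M$, and therefore $\m_{W_1}=MA_M$. This proves (a), with $W_M=W_1$.

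Write $L:=L_M$ and $k:=A/M$. Let $0\neq t\in L$ be the residue of $x\in W_M$. Then $C_{M+xA}$ is identified with the set $Z(t)$ of valuation rings $U$ of $L$ containing $k$ such that $t\in\m_U$. So $Z(t)$ has finitely many maximal members. Since $L\notin Z(t)$, every member of rank one is maximal.

Suppose that $t,u\in L$ are algebraically independent over $k$. For each integer $m\geq1$ there is a rank one valuation $v$ of $L$, trivial on $k$, with $v(t)=1$ and $v(u)=m$: take a monomial valuation with respect to a transcendence basis containing $t$ and $u$, and extend it to $L$. This gives infinitely many maximal members of $Z(t)$, a contradiction. Hence $L$ has transcendence degree at most one over $k$, and all members of $Z(t)$ have rank one. So $Z(t)$ is finite for every $t\ne0$. As $t\notin U$ if and only if $U\in Z(t^{-1})$, we obtain (b).

(iii) $\Rightarrow$ (ii). Let $M$ be a maximal ideal of $A$. By (a), the valuation overrings centered on $M$ form the closure of $W_M$. By (b), every proper closed subset of this closure is finite. If $P\subsetneq M$ is prime and $s\in M\setminus P$, then $sW_M\subseteq A_M$, so $W_M\subseteq A_P$. Thus, for each nonmaximal prime $P$, the ring $A_P$ is a valuation domain. It is the only valuation overring centered on $P$, and it contains every valuation overring whose center contains $P$.

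Let $C\subseteq\Zar(D)$ be closed. Its image in $\spec(A)$ is closed, so it has finitely many minimal members $P_1,\ldots,P_r$. Let $C_j$ be the set of members of $C$ whose center contains $P_j$; then $C=\bigcup_jC_j$. If $P_j$ is not maximal, $C_j$ has the largest member $A_{P_j}$. If $P_j$ is maximal, $C_j$ is finite or has the largest member $W_{P_j}$. Hence $C$ has finitely many maximal members.
\end{proof}

\begin{oss}
In \cite[Theorem 5.11]{FFS} it is shown that the homeomorphism $\theta:\spec(\Kr(D))\to\Zar(D)$ induces a continuous bijection $\boldsymbol\Theta:\SStarsp(\Kr(D))\to\SStarval(D)$, which restricts to a homeomorphism in finite type. Under the conditions of Theorem \ref{val}, $\boldsymbol\Theta$ itself is a homeomorphism. Indeed, the sets $\V_I$, for $I$ a nonzero ideal, generate the topology of $\SStarsp(\Kr(D))$ \cite[Proposition 3.2]{FFS}. On this space, $\V_I$ is the intersection of the sets $\V_P$ for the finitely many minimal primes $P$ of $I$, and $\boldsymbol\Theta$ maps $\V_P$ onto $\V_{\m_{\theta(P)}}\cap\SStarval(D)$.
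\end{oss}

\section{The space of {\rm\texttt{eab}} semistar operations}\label{sect:eab}

We begin with two reductions.

\begin{lemma}\label{eab-red}
Let $D$ be an integral domain and let $A:=\overline D$.
\begin{enumerate}[\rm(1)]
\item $\SStareab(D)$ is spectral if and only if the union of every directed set of \eab{} operations is idempotent.
\item If $A$ is a Pr\"ufer domain, then $\SStareab(D)$ is spectral if and only if the union of every directed subset of $\SStar(A)$ is idempotent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that the union $\ast$ of a directed set $\mathscr D$ of \eab{} operations is idempotent. If $F,G,H\in\f(D)$ and $FG\subseteq(FH)^\ast$, then $FG\subseteq(FH)^\star$ for some $\star\in\mathscr D$, and so $G\subseteq H^\star\subseteq H^\ast$. Thus $\ast$ is \eab, and Proposition \ref{criterion} applies.

(2) Let $\star$ be \eab. For $0\ne x\in A$, the module $F:=D[x]$ is finitely generated and $xF\subseteq F$, so $x\in D^\star$. Hence $E^\star=(EA)^\star$ for all $E\in\FF(D)$, and $\star$ is determined by its restriction to $\FF(A)$, which is a semistar operation on $A$. Conversely, for every $\star\in\SStar(A)$ the operation $E\mapsto(EA)^\star$ is \eab, because $FA$ is invertible for $F\in\f(D)$. Now use (1).
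\end{proof}

The following construction is the source of the obstructions.

\begin{lemma}\label{net}
Let $V\subsetneq W$ be valuation overrings of $D$, and let $(V_\lambda)$ be a family of valuation overrings contained in $W$, indexed by a directed set. Suppose that each element of $W$ belongs to $V_\lambda$ for all large $\lambda$, and that $V\not\subseteq V_\lambda$ for every $\lambda$. Then $\SStareab(D)$ is not spectral.
\end{lemma}
\begin{proof}
Put $Y_\lambda:=\{V\}\cup\{V_\mu\mid\mu\geq\lambda\}$ and $\wedge_\lambda:=\wedge_{Y_\lambda}$. For $E\in\FF(D)$, define
\[
E^{\star_\lambda}:=\bigcap\{F^{\wedge_\mu}\mid\mu\geq\lambda,\ F\in\f(D),\ E\subseteq F^{\wedge_\mu}\},
\]
where an empty intersection is $K$. The family of modules $F^{\wedge_\mu}$ with $\mu\geq\lambda$ is invariant under multiplication by nonzero elements of $K$, so $\star_\lambda$ is a semistar operation. These operations increase with $\lambda$. Since $\wedge_\lambda\preceq\wedge_\mu$ for $\mu\geq\lambda$, the operations $\star_\lambda$ and $\wedge_\lambda$ agree on $\f(D)$. Hence $\star_\lambda$ is \eab. Moreover,
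\[
\bigcup_\lambda D^{\star_\lambda}=\bigcup_\lambda\Bigl(V\cap\bigcap_{\mu\geq\lambda}V_\mu\Bigr)=V.
\]

Suppose that $V\subseteq F^{\wedge_\mu}$ with $F\in\f(D)$. If $F\subseteq W$, then $F\subseteq V_\nu$ for some $\nu\geq\mu$, and $V\subseteq FV_\nu\subseteq V_\nu$, against the hypothesis. So there is $x\in F\setminus W$. For every $V'\in Y_\mu$ we have $x^{-1}W\subseteq\m_W\subseteq V'$, and therefore $W\subseteq F^{\wedge_\mu}$. This shows that $W\subseteq V^{\star_\lambda}$. The union of the $\star_\lambda$ is thus not idempotent, and Lemma \ref{eab-red}(1) applies.
\end{proof}

\begin{lemma}\label{maxideals}
Let $A$ be a min-Noetherian ring with infinitely many maximal ideals. There is a prime $Q$ such that the set of maximal ideals containing $Q$ is infinite, and each $a\in A\setminus Q$ lies in only finitely many of its members.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the set of primes that are intersections of infinitely many maximal ideals. We first show that the intersection $I$ of any infinite set $\mathcal M$ of maximal ideals is contained in a member of $\mathcal S$. Let $P_1,\ldots,P_r$ be the minimal primes of $I$, and let $I_j$ be the intersection of the members of $\mathcal M$ containing $P_j$. For each $i$ we have $\bigcap_jI_j=I\subseteq P_i$, so $P_j\subseteq I_j\subseteq P_i$ for some $j$. Necessarily $j=i$, and so $I_i=P_i$. Some $P_i$ is contained in infinitely many members of $\mathcal M$, and this $P_i$ belongs to $\mathcal S$.

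It follows that $\mathcal S\neq\emptyset$, and that any maximal member of $\mathcal S$ has the required property. If there is no maximal member, take a chain $Q_1\subsetneq Q_2\subsetneq\cdots$ in $\mathcal S$ and maximal ideals $M_n\supseteq Q_n$ with $M_n\not\supseteq Q_{n+1}$. The $M_n$ are distinct, and $M_1\cdots M_{n-1}Q_{n+1}$ is contained in $M_m$ exactly when $m\neq n$. This contradicts Remark \ref{infmin}.
\end{proof}

For a Pr\"ufer domain $A$, consider the following condition.
\begin{enumerate}
\item[(m)] If $M\neq M'$ are maximal ideals of $A$, the set of primes contained in $M$ and not in $M'$ has a smallest member.
\end{enumerate}
The two reduction steps in the next proof are modeled on Spirito's analysis of the semistar operations on a semilocal Pr\"ufer domain \cite{Sp-semiloc}.

\begin{prop}\label{sufficient}
Let $A$ be a semilocal Pr\"ufer domain satisfying {\rm(m)}. Then the union of every directed subset of $\SStar(A)$ is idempotent.
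\end{prop}
\begin{proof}
Let $K$ be the quotient field of $A$, let $(\star_i)$ be a directed family with union $\ast$, and fix $E\in\FF(A)$. We must show that $E^\ast$ is $\star_i$-closed for all $i$. We may replace the family by a cofinal subfamily. We use induction on the number $n$ of maximal ideals of $A$.

If $n=1$, the set $\FF(A)$ is totally ordered, so every semistar operation is stable. The assertion follows from Corollary \ref{prufer} and Proposition \ref{criterion}. Let $n\geq2$, and let $Q$ be the largest prime contained in all maximal ideals.

{\bf Case 1: $Q=(0)$.} The primes contained in a maximal ideal $M$ form a chain. As $A$ is semilocal, some maximal ideal $M'$ shares no nonzero prime with $M$. By (m), $M$ contains a smallest nonzero prime. Let $P_1,\ldots,P_r$ be the primes so obtained; then $r\geq2$. Let $A_s$ be the localization of $A$ at the complement of the union of the maximal ideals containing $P_s$. It satisfies (m) and has fewer than $n$ maximal ideals, and $G=\bigcap_sGA_s$ for every $G\in\FF(A)$.

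By prime avoidance there are elements $u_s\in\bigcap_{t\neq s}P_t$ such that $u_s$ is a unit of $A_s$. Every nonzero ideal of $A_t$ contains a power of each element of $P_t$. In particular, $A_sA_t=K$ for $s\neq t$. Every overring of $A_s$ other than $K$ is contained in the rank one valuation domain $W_s:=A_{P_s}$. Moreover, every $A_s$-submodule $H\neq K$ of $K$ is a fractional ideal. Indeed, for $0\neq p\in P_s$ we have $pW_s\subseteq A_s$. So the $W_s$-module $pHW_s\subseteq H$ is contained in some $xW_s$ with $x\neq0$, and $p^2x^{-1}H\subseteq A_s$.

For $G\in\FF(A)$, put $S(G):=\{s\mid GA_s\neq K\}$. Checking inclusions over each $A_t$, we deduce from the preceding paragraph:
\begin{enumerate}
\item[$(\dagger)$] If $S(G)=S(G')$, then $xG\subseteq G'$ for some power $x$ of $u_1u_2$. If also $GA_s\subseteq G'A_s$, then $xG\subseteq G'$ for some power $x$ of $u_s$, and hence $G^{\star_i}A_s\subseteq G'^{\star_i}A_s$ for all $i$.
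\end{enumerate}

The finite sets $S(E^{\star_i})$ decrease with $i$. Replacing $E$ by a suitable $E^{\star_{i_0}}$ and keeping only the indices $i\geq i_0$, we may assume that $S(E^{\star_i})=S(E)=:S$ for all $i$. If $S(G)=S$, then $xG^{\star_i}\subseteq E^{\star_i}$ for some $x\neq0$ by $(\dagger)$, and so $S(G^{\star_i})=S$.

Fix $s\in S$. Every $H\in\FF(A_s)$ other than $K$ has the form $GA_s$ with $S(G)=S$: by flatness, we can take $G:=H\cap\bigcap_{t\in S\setminus\{s\}}A_t$. By $(\dagger)$, the formulas
\[
(GA_s)^{\sharp_i}:=G^{\star_i}A_s\quad(\text{for }S(G)=S),\qquad K^{\sharp_i}:=K
\]
define a directed family of semistar operations $\sharp_i$ on $A_s$. The overring $A_s^{\sharp_i}$ is different from $K$, so it lies in $W_s$. Choosing $x$ with $EA_s\subseteq xA_s$, we get
\[
E^\ast A_s=\bigcup_i(EA_s)^{\sharp_i}\subseteq xW_s\neq K.
\]
Thus $S(E^\ast)=S$. By induction $E^\ast A_s$ is $\sharp_i$-closed, that is, $(E^\ast)^{\star_i}A_s=E^\ast A_s$ for $s\in S$. For $s\notin S$ both sides are $K$. Hence $(E^\ast)^{\star_i}=E^\ast$.

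{\bf Case 2: $Q\neq(0)$.} The valuation domain $W:=A_Q$ has maximal ideal $Q$. Every $G\in\FF(A)$ is comparable with $W$: if $x\in G\setminus W$, then $W\subseteq xQ\subseteq G$.

If $W\subseteq A^{\star_i}$ for some $i$, then $E^{\star_j}=(EW)^{\star_j}$ for $j\geq i$, and we apply the case $n=1$ to the restrictions of these $\star_j$ to $\FF(W)$.

Otherwise $A^{\star_i}\subsetneq W$ for all $i$, and so $Q=(A^{\star_i}:_KW)$ is $\star_i$-closed. Every nonzero $W$-submodule of $K$ is an intersection of modules $xQ$, so it is $\star_i$-closed too. We may thus assume that $xW\not\subseteq E$ for some $x\in E$. Dividing by $x$, we get $A\subseteq E\subseteq W$. For the $A$-modules $G$ with $Q\subsetneq G\subseteq W$, the maps $G/Q\mapsto G^{\star_i}/Q$ form a directed family of semistar operations on $A/Q$, whose quotient field is $W/Q$. The domain $A/Q$ has $n$ maximal ideals, satisfies (m) and falls under Case 1. Therefore $E^\ast$ is $\star_i$-closed for all $i$.
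\end{proof}

We can now prove the main result of this section.

\begin{teor}\label{eab}
Let $D$ be an integral domain. The space $\SStareab(D)$ is spectral if and only if $\overline D$ is a semilocal Pr\"ufer domain satisfying {\rm(m)}. In particular, if $D$ has finite dimension, then $\SStareab(D)$ is spectral if and only if $\overline D$ is a semilocal Pr\"ufer domain.
\end{teor}
\begin{proof}
Sufficiency follows from Lemma \ref{eab-red}(2) and Proposition \ref{sufficient}. Conversely, suppose that $\SStareab(D)$ is spectral, and put $A:=\overline D$.

\emph{$A$ is a Pr\"ufer domain.} If not, there are a maximal ideal $M$ and $u\in K$ with $u,u^{-1}\notin A_M$. By \cite[Theorem 67]{Ka}, every polynomial over $A_M$ vanishing at $u$ has all its coefficients in $MA_M$. Thus $A_M[u]/MA_M[u]$ is a polynomial ring $k[t]$ over $k:=A/M$. Let $W$ be a valuation overring of $A_M[u]$ centered on $MA_M[u]$, and let $L\supseteq k(t)$ be its residue field.

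Choose a field $k\subseteq k'\subseteq L$ such that $t$ is transcendental over $k'$ and $L$ is algebraic over $k'(t)$. Let $f_0,f_1,\ldots$ be distinct monic irreducible polynomials of $k'[t]$, and let $U_n$ be a valuation ring of $L$ lying over $k'[t]_{(f_n)}$. Each element of $L$ is integral over $k'[t,1/g]$ for some nonzero $g\in k'[t]$, so it lies in almost all $U_n$. Also, $1/f_n\in U_0\setminus U_n$ for $n\geq1$. The preimages $V$ of $U_0$ and $V_n$ of $U_n$ ($n\geq1$) in $W$ satisfy the hypotheses of Lemma \ref{net}, a contradiction.

\emph{$A$ is semilocal.} By Lemma \ref{eab-red}(2), the union of a directed set of stable operations on $A$ is idempotent, and it clearly preserves finite intersections. Hence $\SStarstab(A)$ is spectral, and $A$ is min-Noetherian by Theorem \ref{main}. If $A$ is not semilocal, take $Q$ as in Lemma \ref{maxideals} and distinct maximal ideals $M_0,M_1,\ldots$ containing $Q$. Then Lemma \ref{net} applies to $W:=A_Q$, $V:=A_{M_0}$ and $V_n:=A_{M_n}$ ($n\geq1$), a contradiction.

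\emph{$A$ satisfies {\rm(m)}.} Let $M\neq M'$ be maximal ideals, and let $\Lambda$ be the chain of primes contained in $M$ and not in $M'$. If $\Lambda$ has no smallest member, then the prime $Q:=\bigcap_{P\in\Lambda}P$ is not in $\Lambda$, so $Q\subsetneq M'$. Lemma \ref{net} applies to $W:=A_Q$, $V:=A_{M'}$ and the family $(A_P)_{P\in\Lambda}$, with $\Lambda$ ordered by reverse inclusion. This is again a contradiction.

Finally, $\dim\overline D=\dim D$, and (m) is automatic in finite dimension.
\end{proof}

\begin{oss}
A semilocal Pr\"ufer domain is min-Noetherian, since each maximal ideal contains at most one minimal prime of a given ideal. By Theorems \ref{val} and \ref{eab}, if $\SStareab(D)$ is spectral then so is $\SStarval(D)$. The converse fails for $D=\mathbb Z$, and also for the local domain $D=k+Xk(Y)[[X]]$, with $k$ a field.
\end{oss}

\end{document}
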